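\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newenvironment{demo}[1][]{\par\noindent\textbf{Proof#1: }}
{\hfill\rule{0.5em}{0.5em}\par\medskip}
\newcommand{\de}{\mathrm d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Optimal lower bounds for the spectrum of negatively curved 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\textsc{Abstract.---}
Let $M$ be a closed orientable 3-manifold with curvature $-1\leq K<0$,
volume $V$, diameter $d$ and $k$ thin parts. We show that the eigenvalues
of the Hodge Laplacian on coexact 1-forms satisfy
$\mu_j\geq e^{-CV}d^{-2}e^{-\max(k,2)d/j}$, with $C$ universal. Hyperbolic
manifolds attain this order in $d$ whenever $j$ divides $k$, in particular
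for $\mu_1$. For every pinching $-1\leq K\leq-a^2$ and every $j>k\geq1$, we
determine the optimal lower bound for $\mu_j$ at bounded volume, up to a
constant factor. It is of order $d^{-2}$ if $a=1$, and exponentially small
in $d$ as soon as $a<1$.

\medskip
Keywords: Hodge Laplacian, differential forms, negative curvature, Margulis
tubes.
}

\section{Introduction}

How small can the eigenvalues of the Hodge Laplacian be on a closed
3-manifold of negative curvature, given its volume and diameter? We study
this question without assuming that the curvature is constant. All
manifolds are connected and oriented.

For functions, hyperbolic and pinched negatively curved manifolds behave
alike. R.~Schoen \cite{sc} bounds the first eigenvalue from below in terms
of the volume, and the low spectrum is controlled by the thick part
(\cite{bcd}, \cite{ha}). For 1-forms, a short closed geodesic in a
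hyperbolic 3-manifold creates small eigenvalues. This was found by
B.~Colbois and G.~Courtois \cite{cc}, and J.~McGowan and J.~Dodziuk counted
these eigenvalues in \cite{mc} and \cite{dm}.

In dimension 3, the only part of the nonzero spectrum that does not come
from functions is the spectrum $0<\mu_1(M)\leq\mu_2(M)\leq\ldots$ on coexact
1-forms. Fix $\eps\in(0,\eps_0]$, where $\eps_0$ is a sufficiently small
universal constant. The \emph{thin parts} of $M$ are the connected
components of the set where the injectivity radius is less than $\eps/2$.
Our starting point is the following result of P.~Jammes.

\begin{theo}[\cite{ja}]\label{th:ja}
A closed hyperbolic 3-manifold with volume at most $V$, diameter $d$ and $k$
thin parts satisfies $\mu_1\geq c\,d^{-3}e^{-2kd}$ and
$\mu_{k+1}\geq c\,d^{-2}$, for some $c=c(V)>0$.
\end{theo}

Its proof uses a compactness argument for thick parts, which gives no
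estimate of $c(V)$. It also uses the isometric torus action on a tube, which
does not exist in variable curvature. Later works compare $\mu_1$ with
isoperimetric ratios (\cite{ls}, \cite{ru}, \cite{bc}). In particular,
M.~Lipnowski and M.~Stern \cite{ls} obtain a lower bound exponential in the
volume for the covers of a fixed hyperbolic manifold, and C.~Rudd
\cite[Theorem~C]{ru} constructs hyperbolic manifolds with injectivity radius
bounded below and $\mu_1$ exponentially small in the volume.

Our first result improves the bound for $\mu_1$, makes the dependence on
the volume explicit, and holds in negative curvature with no pinching.

\begin{theo}\label{th:1}
There is a constant $C=C(\eps)$ such that every closed 3-manifold $M$ with
sectional curvature $-1\leq K<0$, volume $V$, diameter $d$ and $k$ thin
parts satisfies
$$\mu_j(M)\geq\frac{e^{-CV}}{d^2}\exp\Big(-\frac{\max(k,2)}j\,d\Big)
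\qquad\text{for all }j\geq1.$$
If $k=0$, then $\mu_1(M)\geq e^{-CV}$.
\end{theo}

By Rudd's examples, the last bound cannot be replaced by $e^{-o(V)}$.

The second inequality of Theorem~\ref{th:ja}, on the other hand, is
sensitive to the pinching. For $j>k\geq1$ put
$$q=j-1\quad\text{if }k=1,\qquad
q=\Big\lfloor\frac{j-1}k\Big\rfloor+\Big\lfloor\frac{j-2}k\Big\rfloor
\quad\text{if }k\geq2.$$

\begin{theo}\label{th:2}
Suppose moreover that $K\leq-a^2$, where $0<a\leq1$, and let $\sigma=1-a$.
For all $j>k\geq1$,
$$\mu_j(M)\geq e^{-CV}\Big(\sigma+\frac1d\Big)^2\cdot
\begin{cases}
(d\,e^d)^{-2\sigma/(2+\sigma)}&\text{if }k\geq2\text{ and }j=k+1,\\
e^{-\sigma d/q}&\text{otherwise,}
\end{cases}$$
where $C$ depends only on $\eps$.
\end{theo}

For hyperbolic manifolds this reads $\mu_{k+1}\geq e^{-CV}d^{-2}$. The
dependence on the diameter in these theorems is optimal, including the
powers of $d$.

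\begin{theo}\label{th:3}
Let $j,k\geq1$. In each of the following cases there is a sequence of closed
3-manifolds with exactly $k$ thin parts, bounded volume and diameter tending
to infinity, along which $\mu_j$ is at most a constant times the indicated
lower bound:
\begin{enumerate}
\item $j$ divides $k$, the manifolds are hyperbolic, and the bound is that
of Theorem~\ref{th:1};
\item $j>k$, the manifolds satisfy $-1\leq K\leq-a^2$ for any prescribed
$a\in(0,1]$, and the bound is that of Theorem~\ref{th:2}.
\end{enumerate}
\end{theo}

Thus variable curvature does not worsen the optimal bound for $\mu_1$, and
each thin part of a hyperbolic manifold can produce an exponentially small
eigenvalue, a possibility raised in \cite{ja}. In contrast, with pinching
arbitrarily close to 1, a single thin part can produce any number of them.
The only indices for which we do not decide optimality are the $j<k$ that do
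not divide $k$.

Like \cite{mc} and \cite{ja}, we glue local primitives along an open cover,
a method that goes back to Cheeger. As in \cite{ja}, the cohomological
obstruction is controlled by the cofactors of an integer matrix. Covering
the thick part by $O(V)$ balls is classical, see \cite{bgs} and
\cite{bgsa}. Related reductions of a long neck to the cohomology of its cross
sections appear in \cite{lo} and \cite{aaglz}, and J.~Lott \cite{lo} observed
that the form spectrum of a cusp is sensitive to pinching. The new ingredient
is inequality~(\ref{chain}). It says that the shortness of the core of a
tube and the conformal distortion of its level tori are bounded
\emph{together} by the radius. After cutting each tube into layers of unit
width, this inequality bounds the cofactors that we need.

Section~\ref{geo} describes the geometry and cohomology of the tubes.
Section~\ref{local} constructs local primitives, and Section~\ref{cover}
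glues them. The three theorems are proved in Section~\ref{spec}.

\section{Geometry and cohomology of negatively curved 3-manifolds}\label{geo}

Until the end of Section~\ref{lower}, $M$ is closed and
$-1\leq K\leq-a^2$, with $0<a\leq1$ and $\sigma=1-a$. The letter $C$ denotes
positive constants that depend only on $\eps$. As they do not depend on $a$,
this covers every metric with $-1\leq K<0$. We write $X\lesssim Y$ for
$X\leq e^{CV}Y$. The thick part is not empty, so $V$ and $d$ are at least
$1/C$. The norm $\|\cdot\|$ is the $L^2$ norm on the domain of a form.

\subsection{Thin and thick parts}

We take $\eps_0\leq1$ such that $2\eps_0$ is a Margulis constant for
$-1\leq K<0$, and refer to \cite[\S\S8 and 10]{bgs} for the thick-thin
decomposition. Thin parts correspond to primitive closed geodesics $\gamma$
of length $\ell<\eps$. Let $\psi$ be twice the injectivity radius of the
cover $\widehat M=\widetilde M/\langle\gamma\rangle$. The sets
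$U=\{\psi<\eps\}$ and $U^+=\{\psi<2\eps\}$ embed in $M$, and $U$ is the thin
part around $\gamma$. The sets $U^+$ of different geodesics are disjoint,
and $U^+$ contains the $\eps/2$-neighbourhood of $U$. By convexity of
displacement functions, $\psi$ increases strictly to infinity along each ray
normal to $\gamma$. So $\partial U$ is a torus that meets each ray once.

Let $(r,\theta,t)$ be Fermi coordinates on $\widehat M$, where $r$ is the
distance to $\gamma$. The rays identify every level $T_r$ with a fixed torus
$T$, and the metric is $\de r^2+g_r$. Let $A_r$ be the area of $T_r$. By
Riccati comparison, the principal curvatures of $T_r$ lie between
$a\tanh(ar)$ and $\coth r$. Hence
\begin{equation}\label{compare}
\max\big(1,\tfrac12e^{a(s-r)}\big)^2g_r\leq g_s\leq4e^{2(s-r)}g_r
\qquad(1\leq r\leq s).
\end{equation}
For $r\leq1$, a Jacobi field of the normal exponential map differs from its
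Euclidean counterpart $J_0$, in a parallel frame, by at most
$(\cosh1-1)|J_0|$. With~(\ref{compare}), this shows that the metric on
$\{r\leq2\}$ is $C$-bilipschitz to the flat metric
$\de r^2+r^2\de\theta^2+\de t^2$.

Put $R=\lfloor\min_{\partial U}r\rfloor-1$, and call $U$ \emph{deep} if
$R\geq3$. If $U$ is not deep, some $x\in\partial U$ has $r(x)<4$. The lifts
$\gamma^n\tilde x$, $0\leq n\leq1/\ell$, are then $\eps$-separated in a ball
of radius 9, so $\ell\geq1/C$. Number the deep tubes $U_1,\ldots,U_{k_0}$,
with $k_0\leq k$, so that $R_1\geq R_2\geq\ldots$, and set $R_i=0$ for
$i>k_0$. If $k_0\geq1$, then
\begin{equation}\label{diam}
R_1+1\leq d,\qquad R_1+R_2\leq d.
\end{equation}

Fix $\delta=\delta(\eps)\leq\eps/100$ such that the injectivity radius is at
least $20\delta$ outside the deep tubes. Choose a maximal $\delta$-separated
set in the complement of the deep tubes, and let $B_v$ be the open balls of
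radius $2\delta$ centred at its points. There are at most $CV$ of them, and
each meets at most $C$ others. Their intersections are convex. We write
$2B_v$ and $4B_v$ for the concentric balls of radii $4\delta$ and $8\delta$.
Let
$$\mathcal V_i=\{v:B_v\cap U_i\neq\emptyset\},\qquad D_i=\#\mathcal V_i\geq1.$$
The sets $\mathcal V_i$ are disjoint, so
\begin{equation}\label{sumD}
k_0\leq\sum_iD_i\leq CV.
\end{equation}
We omit the index $i$ when only one deep tube is involved. As $U$ need not be
round, we also use the sets
$$\Sigma=\{R-1\leq r\leq R+2+D\}\subset\widehat M,\qquad O=\Sigma\cap U^+.$$
The set $O$ embeds in $M$ and retracts radially by deformation onto $T_R$.

\begin{lem}\label{tube}
A deep tube has the following properties.
\begin{enumerate}
\item For $1\leq r\leq R$, the torus $T_r$ has curvature at least $-1$ and
diameter at most $D$. Moreover $A_R\geq1/C$.
\item The set $O$ contains $U\cap\{r\geq R-1\}$ and the balls $2B_v$,
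$v\in\mathcal V$. On these balls $r>R$.
\item The projection $\Sigma\to M$ has multiplicity at most $e^{CD}$.
\end{enumerate}
\end{lem}

\begin{demo}
The balls $B_v$, $v\in\mathcal V$, all meet the connected set $\partial U$,
and they cover it. So two points of $\partial U$ are joined in their union by
a path of length at most $4\delta D$. Let $x_0\in\partial U$ be closest to
$\gamma$, so that $R+1\leq r(x_0)<R+2$. Assertion~2 follows. The radial
projection of these paths to $T_r$ does not increase length, which bounds
the diameter. The curvature bound follows from the Gauss equation and the
convexity of $T_r$. The embedded ball $B(x_0,\eps/2)$ lies in
$\{R\leq r\leq R+3\}$, whose volume is at most $CA_R$. Thus $A_R\geq1/C$.

Finally, $\Sigma$ lies within distance $CD$ of $x_0$. Its multiplicity over
$y\in M$ is therefore at most the number of lifts of $x_0\in M$ within
distance $CD$ of a fixed lift of $y$ in $\widetilde M$. These lifts are
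$\eps$-separated, and volume comparison gives assertion~3.
\end{demo}

\subsection{A lemma on the cohomology of the level tori}

Let $H=H^1(T;\R)$, with its lattice $H_\Z=H^1(T;\Z)$ and its intersection
form $x\wedge y$. The classes that extend over the tube are the multiples of
$m=[\de t/\ell]\in H_\Z$. Call a Euclidean norm on $H$ \emph{unimodular} if
$H_\Z$ has covolume 1. The identity map between two unimodular norms has
singular values $\Theta$ and $1/\Theta$, and we call $\Theta\geq1$ their
\emph{distortion}.

The \emph{Hodge norm} of $T_n$ is the $L^2$ norm of the harmonic
representative, which is the least norm in the class. It is unimodular,
because the Hodge star is a quarter turn and $x\wedge*x=|x|^2$.

\begin{lem}\label{hodge}
For a deep tube, $H_\Z$ has a basis $(e_1,e_2)$ whose harmonic
representatives on $T_R$ are bounded pointwise by $e^{CD}$. Let $|\cdot|_R$
be the norm for which this basis is orthonormal. For integers $1\leq n<R$,
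let $|\cdot|_n$ be the Hodge norm of $T_n$. The distortion $\Theta(n,n')$ of
$|\cdot|_n$ and $|\cdot|_{n'}$ satisfies
\begin{equation}\label{pinch}
\Theta(n,n')\leq e^{CD}e^{\sigma|n-n'|/2}.
\end{equation}
Moreover, for all integers $1=n_0<n_1<\dots<n_p=R$,
\begin{equation}\label{chain}
(1+|m|_1)\prod_{s=1}^p\Theta(n_{s-1},n_s)\leq e^{CDp}\,e^R.
\end{equation}
\end{lem}

\begin{demo}
Let $\eta$ be a harmonic 1-form on $T_n$, $1\leq n\leq R$. By Bochner's
formula and the maximum principle, $|\eta|^2$ is at most $e^2$ times its image
under the heat semigroup at time 1. Since the curvature is at least $-1$, the
heat kernel at time 1 is at most
$C(\mathrm{area}\,B(x,1)\,\mathrm{area}\,B(y,1))^{-1/2}$ by \cite{ly86}. By
Bishop--Gromov comparison and Lemma~\ref{tube}, unit balls have area at least
$e^{-CD}A_n$. Therefore
\begin{equation}\label{sup}
\sup|\eta|^2\leq e^{CD}\|\eta\|^2/A_n.
\end{equation}

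Loops of length at most $2D$ generate $\pi_1(T_R)$, and a nonzero integral
class has a period of absolute value at least 1 on one of them.
By~(\ref{sup}) and $A_R\geq1/C$, its Hodge norm on $T_R$ is at least
$e^{-CD}$. The product of the lengths of a reduced basis of a plane lattice
of covolume 1 is at most $2/\sqrt3$. So a reduced basis $(e_1,e_2)$ has Hodge
norms at most $e^{CD}$, and~(\ref{sup}) gives the pointwise bound. The
distortion between $|\cdot|_R$ and the Hodge norm of $T_R$ is thus at most
$e^{CD}$. It is enough to prove the two inequalities with Hodge norms
throughout.

Let $n\leq n'$. By~(\ref{compare}), the ratio of the two singular values of
the differential of the radial map $T_n\to T_{n'}$ is at most
$4e^{\sigma(n'-n)}$. The integral $\int|\eta|^2$ of a 1-form on a surface
changes at most by this ratio, which gives~(\ref{pinch}).

Now let $\eta$ be the harmonic representative of $x$ on $T_{n'}$, and view it
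on $T_n$. By~(\ref{compare}) and~(\ref{sup}),
$$|x|_n^2\leq4e^{2(n'-n)}A_n\sup_{T_{n'}}|\eta|^2
\leq e^{CD}e^{2(n'-n)}\frac{A_n}{A_{n'}}|x|_{n'}^2.$$
Hence $\Theta(n,n')\leq e^{CD}e^{n'-n}\sqrt{A_n/A_{n'}}$. The product of these
bounds along the chain is at most $e^{CDp}e^R\sqrt{A_1/A_R}$. By comparison
with the flat metric, $A_1\leq C\ell$ and
$(C\ell)^{-1}\leq|m|_1^2\leq C/\ell$. Since $\ell<1$ and $A_R\geq1/C$, we
obtain~(\ref{chain}).
\end{demo}

\section{Primitives on the thin and thick parts}\label{local}

We use one half of Dodziuk's variational principle (\cite{do}, \cite{mc}).

\begin{lem}\label{minmax}
Suppose that every exact 2-form $\beta$ on $M$ satisfying certain linear
conditions, at most $j-1$ in number, has a primitive of norm at most
$S\|\beta\|$. Then $\mu_j(M)\geq S^{-2}$.
\end{lem}

\begin{demo}
Some nonzero combination $\omega$ of the first $j$ coexact eigenforms is such
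that $\de\omega$ satisfies the conditions. Being coexact, $\omega$ is the
primitive of least norm. So
$\|\omega\|^2\leq S^2\|\de\omega\|^2\leq S^2\mu_j\|\omega\|^2$.
\end{demo}

\begin{lem}\label{prim}
Let $W$ be a ball $2B_v$ or $4B_v$, or one of the following sets associated
with a deep tube: the solid torus $\{r\leq2\}$, the shell $\Sigma$, or a layer
$\{n\leq r\leq n'\}$ with integers $1\leq n<n'\leq\min(n+2,R)$. Every exact
2-form $\beta$ on $W$ has a primitive, linear in $\beta$, of norm
$\lesssim\|\beta\|$. On balls and layers the same holds for exact 1-forms.
\end{lem}

\begin{demo}
The assertion is unaffected by an $e^{CV}$-bilipschitz change of metric. For
balls it thus reduces to the case of a fixed Euclidean ball.

By~(\ref{compare}), a layer or a shell is $e^{CD}$-bilipschitz to a product
$T_n\times[0,1]$ with $1\leq n\leq R$. A closed surface with curvature at
least $-1$ and diameter at most $D$, where $D\geq1$, has first eigenvalue
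$\lambda_1\geq e^{-CD}$ by \cite{ly80}. Its nonzero eigenvalues in every degree
are eigenvalues on functions. By the K\"unneth formula, the nonzero spectrum
of the product with absolute boundary conditions is at least
$\min(\lambda_1,\pi^2)$. The primitive of least norm for the product metric
therefore has the required bound.

On the solid torus we need a bound independent of $\ell$ and of the holonomy.
Use the flat metric and lift to $B^2\times\R$, where $B^2$ is the disc of
radius 2. For $y\in B^2$, the homotopy $(z,t)\mapsto(y+s(z-y),t)$ starts from
a map of rank one. It thus gives a primitive $\alpha_y$ of $\beta$ with
$$|\alpha_y|(z,t)\leq4\int_0^1|\beta|(y+s(z-y),t)\,\de s.$$
The average of $\alpha_y$ over $y\in B^2$ is equivariant under screw motions,
so it descends to the solid torus. Its $L^2$ norm on each disc
$B^2\times\{t\}$ is at most $C$ times that of $|\beta|$. To see this, apply the
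Cauchy--Schwarz inequality, and change variables in $z$ when $s\geq1/2$ and
in $y$ when $s\leq1/2$.
\end{demo}

\section{Lower bounds by means of an open cover}\label{cover}

\subsection{Reduction to a linear system}

We cover $M$ by the balls $B_v$ and, in each deep tube, by the sets
$$\Omega_{i,1}=\{r<2\},\quad
\Omega_{i,n}=\{n-1<r<n+1\}\ \ (1<n<R_i),\quad
\Omega_{i,R_i}=U_i\cap\{r>R_i-1\}.$$
This cover has multiplicity at most $C$. A nonempty triple intersection
involves either three balls, or two balls and a set $\Omega_{i,R_i}$. There is
a subordinate partition of unity with gradients bounded by $C$. Indeed, take
bump functions $\chi_v$ supported in $B_v$ and equal to 1 on $\frac34B_v$, and
use the functions $\chi_v\prod_{w<v}(1-\chi_w)$. The remainder
$\prod_v(1-\chi_v)$ is supported in the deep tubes, where we split it by
functions of $r$.

Extend the harmonic representatives of $e_1,e_2$ radially from $T_{R_i}$ to
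$\Sigma_i$. As their periods are integers, they form the differential of a
map $\phi_i:\Sigma_i\to\R^2/\Z^2$. For $v\in\mathcal V_i$, choose a lift
$\phi_v:2B_v\to\R^2$ bounded by $e^{CD_i}$. On a nonempty intersection
$B_v\cap B_w$, the difference $\phi_v-\phi_w$ is a constant in $\Z^2$. For
$x=x^1e_1+x^2e_2\in H_i$ we write $x\cdot\phi=x^1\phi^1+x^2\phi^2$.

Let $\beta$ be an exact 2-form on $M$. Lemma~\ref{prim} gives primitives
$\alpha_v$ on $4B_v$, $\alpha_{i,n}$ on $\Omega_{i,n}$ for $n<R_i$, and
$\alpha_{i,R_i}$ on $\Sigma_i$. By Lemma~\ref{tube} and the bounded overlap of
the layers,
\begin{equation}\label{alpha}
\sum_v\|\alpha_v\|^2+\sum_{i,n}\|\alpha_{i,n}\|^2\lesssim\|\beta\|^2.
\end{equation}
If $B_v$ meets $B_w$ and $v<w$, then $2B_v\subset4B_w$. Lemma~\ref{prim} gives
a function $f_{vw}=-f_{wv}$ on $2B_v$ with $\de f_{vw}=\alpha_w-\alpha_v$. For
$v\in\mathcal V_i$ it gives a function $f_v$ on $2B_v$ with
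$\de f_v=\alpha_{i,R_i}-\alpha_v$. These functions are linear in $\beta$ and
have norm $\lesssim\|\beta\|$. Finally, let $b_{i,n}\in H_i$ be the class of
the closed form $\alpha_{i,n}-\alpha_{i,n+1}$ on $\{n<r<n+1\}$.

Consider the following system. Its unknowns are real numbers
$c_{vw}=-c_{wv}$, for intersecting balls, real numbers $c_v$, for
$v\in\bigcup\mathcal V_i$, and classes $x_{i,n}\in H_i$, for $1\leq n\leq R_i$.
\begin{align}
c_{uv}+c_{vw}+c_{wu}&=-(f_{uv}+f_{vw}+f_{wu}),\label{e1}\\
c_{vw}-c_v+c_w-x_{i,R_i}\cdot(\phi_v-\phi_w)&=f_v-f_w-f_{vw},\label{e2}\\
x_{i,n+1}-x_{i,n}&=b_{i,n}\qquad(1\leq n<R_i),\label{e3}\\
x_{i,1}\wedge m_i&=0.\label{e4}
\end{align}
Equation~(\ref{e1}) is imposed when $B_u\cap B_v\cap B_w\neq\emptyset$, and
equation~(\ref{e2}) when $v,w\in\mathcal V_i$ and $B_v\cap B_w\neq\emptyset$.
Their right-hand sides are constant on the intersection of the doubled balls,
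which contains a ball of radius $2\delta$. So they are numbers of size
$\lesssim\|\beta\|$.

Write $z$ for the vector of unknowns and $b$ for the vector of right-hand
sides. We give them the $\ell^2$ norms in which $x_{i,n}$ and $b_{i,n}$ are
measured by $|\cdot|_n$. Restricting to the level tori shows that
$|b_{i,n}|_n\leq C\|\alpha_{i,n}-\alpha_{i,n+1}\|$. Hence
\begin{equation}\label{rhs}
|b|\lesssim\|\beta\|.
\end{equation}

\begin{lem}\label{glue}
The system (\ref{e1})--(\ref{e4}) has a solution. For any solution $z$, the
form $\beta$ has a primitive on $M$ of norm $\lesssim\|\beta\|+|z|$.
\end{lem}

\begin{demo}
Let $\de\omega=\beta$, and let $x_{i,n}$ be the class of $\omega-\alpha_{i,n}$.
Then (\ref{e3}) and (\ref{e4}) hold. Write $\omega=\alpha_v+\de h_v$ on $4B_v$
and $\omega=\alpha_{i,R_i}+x_{i,R_i}\cdot\de\phi_i+\de h_i$ on $O_i$. The
functions
\begin{equation}\label{const}
c_{vw}=h_v-h_w-f_{vw},\qquad c_v=h_v-h_i-x_{i,R_i}\cdot\phi_v-f_v
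\end{equation}
are constant and satisfy (\ref{e1}) and (\ref{e2}).

Conversely, let $z$ be a solution. Put $\alpha'_v=\alpha_v$. Define
$\alpha'_{i,n}$ by adding to $\alpha_{i,n}$ a closed form in the class
$x_{i,n}$, chosen as follows. For $n=1$ take a multiple of $\de t$, which is
possible by~(\ref{e4}). For $1<n<R_i$ take the radial extension of the harmonic
representative on $T_n$. For $n=R_i$ take $x_{i,R_i}\cdot\de\phi_i$. In each
case the added form has norm $\lesssim|x_{i,n}|_n$.

For intersecting members $P,Q$ of the cover we define functions
$F_{PQ}=-F_{QP}$ with $\de F_{PQ}=\alpha'_Q-\alpha'_P$. For $(B_v,B_w)$ take
$c_{vw}+f_{vw}$. For $(B_v,\Omega_{i,R_i})$ take
$c_v+f_v+x_{i,R_i}\cdot\phi_v$. For $(\Omega_{i,n},\Omega_{i,n+1})$, the form
$\alpha'_Q-\alpha'_P$ is exact by~(\ref{e3}), and we take the primitive given
by Lemma~\ref{prim}. By (\ref{e1}) and (\ref{e2}), $F$ is a \v Cech cocycle.
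If $(\rho_Q)$ is the partition of unity, the forms
$$\alpha'_P+\de\sum_Q\rho_QF_{PQ}=\sum_Q(\rho_Q\alpha'_Q+F_{PQ}\,\de\rho_Q)$$
therefore agree on overlaps and define a primitive of $\beta$. Its squared
norm is at most $C\sum\|\alpha'_P\|^2+C\sum\|F_{PQ}\|^2$, which is
$\lesssim\|\beta\|^2+|z|^2$ by~(\ref{alpha}).
\end{demo}

\subsection{Small solutions of the system}

For $I\subset\{1,\ldots,k_0\}$, let $\mathcal S_I$ be the system formed by all
the equations (\ref{e1}), (\ref{e2}), and by the equations (\ref{e3}),
(\ref{e4}) with $i\in I$. For $i\notin I$, the unknowns $x_{i,n}$ with $n<R_i$
are omitted. In bases of the lattices $H_{i,\Z}$, the matrix of
$\mathcal S_I$ has integer entries and does not depend on $\beta$.

For a matrix $A$ with singular values $s_1(A)\geq s_2(A)\geq\ldots$, put
$\Pi(A)=\prod_n(1+s_n(A))$. This number bounds the absolute value of every
minor of $A$, and it does not increase on passing to a submatrix. We use the
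inequality of Rotfel'd and Seiler--Simon (see \cite{ss}):
\begin{equation}\label{SS}
\Pi(A+B)\leq\Pi(A)\,\Pi(B).
\end{equation}
The matrix $\mathcal A_0$ of $\mathcal S_\emptyset$ has at most $CV$ columns.
The two columns of $x_{i,R_i}$ have norm at most $e^{CD_i}$, and the others have
norm at most $C$. Writing $\mathcal A_0$ as the sum of its columns and
using~(\ref{sumD}), we get
\begin{equation}\label{A0}
\Pi(\mathcal A_0)\leq e^{CV}.
\end{equation}

The main estimate does not involve the pinching.

\begin{lem}\label{det}
Let $j\geq1$. After imposing at most $j-1$ linear conditions on $\beta$, the
system $\mathcal S_I$ has a solution, linear in $\beta$, with
$$|z|\lesssim\Big(1+\max_{i\in I}R_i\Big)
\exp\Big(\frac1j\sum_{i\in I}R_i\Big)\|\beta\|.$$
The maximum is taken to be $0$ if $I$ is empty.
\end{lem}

\begin{demo}
The submatrix formed by the equations (\ref{e3}) and the unknowns $x_{i,n}$,
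$n<R_i$, is triangular and invertible. Enlarge it to an invertible submatrix
$B$ whose size $\nu$ is the rank of the system. Then
$\nu\leq CV(1+\max_IR_i)$. The system is consistent, so we obtain a solution
by applying $B^{-1}$ to the retained components of $b$ and setting the
discarded unknowns equal to zero.

From now on, express $x_{i,n}$ and $b_{i,n}$, for $n<R_i$, in an orthonormal
basis of $|\cdot|_n$. These changes of basis have determinant $\pm1$, and they
concern only rows and columns that have been retained. All the other
coordinates are already orthonormal. We claim that every $j\times j$ minor of
$B^{-1}$ has absolute value at most
\begin{equation}\label{minor}
e^{CVj}\exp\Big(\sum_{i\in I}R_i\Big).
\end{equation}

Fix such a minor. In the tube $i\in I$, mark the indices $1$ and $R_i$, and
every $n$ such that the minor involves a coordinate of $x_{i,n}$ or $b_{i,n}$.
There are at most $2j+2$ marked indices in each tube. Set the right-hand sides
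of the unmarked equations~(\ref{e3}) equal to zero, and use these equations to
eliminate the unmarked unknowns. The remaining equations~(\ref{e3}) become
$$x_{i,n'}-x_{i,n}=b_{i,n}\qquad(n<n'\text{ consecutive marked indices}).$$
The resulting square matrix $B'$ is invertible, and $B'^{-1}$ is a submatrix of
$B^{-1}$ that contains our minor. In lattice bases $B'$ has integer entries, so
$|\det B'|\geq1$. By Jacobi's identity, the minor is, up to sign, a minor of
$B'$ divided by $\det B'$. Its absolute value is therefore at most $\Pi(B')$.

Now $B'$ is the sum of the following matrices, completed by zeros:
\begin{itemize}
\item a submatrix of $\mathcal A_0$;
\item for each retained equation (\ref{e4}), a row of norm $|m_i|_1$;
\item for each pair $n<n'$ of consecutive marked indices, a $2\times2$ block
$-\mathrm{Id}$, with $\Pi=4$, and the matrix of the identity map
$(H_i,|\cdot|_{n'})\to(H_i,|\cdot|_n)$, with $\Pi\leq4\Theta(n,n')$.
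\end{itemize}
By (\ref{SS}), (\ref{A0}) and (\ref{chain}),
$$\Pi(B')\leq e^{CV}\prod_{i\in I}16^{2j+1}e^{CD_i(2j+1)}e^{R_i}.$$
With~(\ref{sumD}), this proves the claim.

If $j\leq\nu$, then $s_j(B^{-1})^j$ is at most the operator norm of
$\bigwedge^jB^{-1}$, hence at most $\nu^j$ times~(\ref{minor}). Require the
retained part of $b$ to be orthogonal to the first $j-1$ right singular vectors
of $B^{-1}$. Then $|z|\leq s_j(B^{-1})|b|$, and we conclude by~(\ref{rhs}). If
$j>\nu$, require the retained part of $b$ to vanish.
\end{demo}

To use the pinching, we solve~(\ref{e3}) directly. Put
$\tau=(\sigma+1/d)^{-1}$, so that $\tau\geq1/C$. In one tube, let
$J\subset[1,R]$ be an interval of integers of length $\lambda$, and let $n_0$ be
one of its ends. A solution of~(\ref{e3}) on $J$ is $x_{n_0}$ plus or minus a
partial sum of the $b_n$. By~(\ref{pinch}), Young's convolution inequality and
the bound $\sum_{s=0}^\lambda e^{\sigma s/2}\leq C\tau e^{\sigma\lambda/2}$,
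\begin{equation}\label{young}
\sum_{n\in J}|x_n|_n^2\lesssim\tau^2e^{\sigma\lambda}
\Big(|x_{n_0}|_{n_0}^2+\sum_{n,n+1\in J}|b_n|_n^2\Big).
\end{equation}

\begin{lem}\label{cut}
Suppose $k_0\geq1$, and let $p_1,\ldots,p_{k_0}$ be positive integers. After
imposing at most $\sum p_i$ linear conditions on $\beta$, the full system has a
solution with
$$|z|\lesssim\tau\exp\Big(\max_i\frac{\sigma R_i}{2p_i}\Big)\|\beta\|.$$
\end{lem}

\begin{demo}
In each tube choose integers $1=n_0\leq n_1\leq\dots\leq n_p=R$ with gaps at
most $R/p+1$. Solve~(\ref{e3}) with $x_{n_{p-1}}=0$, and require that
$x_{n_s}=0$ for $s=p-3,p-5,\ldots$, $s\geq0$. If $p$ is odd, these are $p-1$
conditions on $\beta$, and $x_1=0$, so (\ref{e4}) holds. If $p$ is even, they are
$p-2$ conditions, and we impose (\ref{e4}) as one more. The solution vanishes at
one end of each interval $[n_{s-1},n_s]$. Summing~(\ref{young}) over these
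intervals gives the required bound for the vector $(x_{i,n})$.

It remains to solve $\mathcal S_\emptyset$ with the value $y$ of $(x_{i,R_i})_i$
just obtained. The values of $(x_{i,R_i})_i$ on the solutions of
$\mathcal S_\emptyset$ form a coset of a fixed subspace $L\subset\bigoplus H_i$,
and this coset depends linearly on $\beta$. Let
$N=M\setminus\bigcup\{r<R_i-1\}$. Formulas~(\ref{const}), with $\beta=0$, apply
to any closed form $\omega$ on $N$. So $L$ contains the image of
$H^1(N;\R)\to H^1(\partial N;\R)$, which has dimension $k_0$ by Poincar\'e duality
(see \cite[\S2.2]{ja}). Thus at most $k_0$ further conditions put $y$ in the
coset. The total number of conditions is at most $\sum(p_i-1)+k_0=\sum p_i$.

Append the equations $x_{i,R_i}=y_i$ to $\mathcal S_\emptyset$. We get a
consistent integer system in at most $CV$ unknowns, whose minors are at most
$4^{k_0}\Pi(\mathcal A_0)\leq e^{CV}$. Cramer's rule, applied to a maximal
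invertible submatrix, gives a solution of norm $\lesssim|b|+|y|$.
\end{demo}

\section{Spectrum of negatively curved manifolds}\label{spec}

\subsection{The lower bounds}\label{lower}

\begin{demo}[ of Theorem~\ref{th:1}]
Apply Lemma~\ref{det} with $I=\{1,\ldots,k_0\}$, and then Lemmas~\ref{glue}
and~\ref{minmax}. We obtain
\begin{equation}\label{radii}
\mu_j(M)\geq\frac{e^{-CV}}{(1+R_1)^2}\exp\Big(-\frac2j\sum_iR_i\Big).
\end{equation}
If $k_0=0$, this gives $\mu_1\geq e^{-CV}$, which suffices since $d\geq1/C$.
Otherwise, by~(\ref{diam}), we have $1+R_1\leq d$, $R_1+R_2\leq d$ and
$R_i\leq d/2$ for $i\geq2$. Hence $2\sum R_i\leq\max(k,2)\,d$.
\end{demo}

For $k\geq2$, the integer $q$ has the following meaning. Write $j-k$ as a sum of
$k$ nonnegative integers. Then $q$ is the least possible value of the sum of the
two largest terms. Indeed, if the largest and the smallest term differ by at
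least 2, moving a unit from the first to the second does not increase this sum.
So the minimum is attained when all terms differ by at most 1, and the two
largest are then $\lfloor(j-1)/k\rfloor$ and $\lfloor(j-2)/k\rfloor$.

\medskip
\begin{demo}[ of Theorem~\ref{th:2}]
If $k_0=0$, the bound $\mu_1\geq e^{-CV}$ suffices again. Suppose $k_0\geq1$, and
put $p_i=\lceil qR_i/d\rceil$ for $i\leq k_0$. If $k=1$, then $p_1\leq j-1$. If
$k\geq2$, complete the list of the $p_i-1$ with zeros to a list of length $k$.
By~(\ref{diam}), any two terms have sum less than $q$, so the total is less than
$j-k$. In both cases $\sum p_i\leq j-1$. Since $R_i/p_i\leq d/q$,
Lemmas~\ref{cut}, \ref{glue} and~\ref{minmax} give
$$\mu_j^{-1/2}\lesssim\tau\,e^{\sigma d/(2q)}.$$

It remains to improve this when $k\geq2$ and $j=k+1$. Put
$$Z=e^{\sigma R_1/2},\qquad Y=(1+R_2)e^{R_2}.$$
Lemma~\ref{cut} with all $p_i=1$ gives $\mu_{k+1}^{-1/2}\lesssim\tau Z$.

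Suppose that $Y<Z$. Apply Lemma~\ref{det} with $I=\{2,\ldots,k_0\}$ and with
$\max(1,k_0-1)$ in place of $j$. After at most $k-2$ conditions, it gives a
solution of $\mathcal S_I$ of norm $\lesssim Y\|\beta\|$. This determines
$x_{1,R_1}$ linearly in $\beta$. As $1\leq Y<Z$, there is an integer
$n\in[1,R_1]$ such that $e^{\sigma n/2}$ is within a factor 2 of $\sqrt{YZ}$. In
the first tube, solve~(\ref{e3}) on $[1,n]$ starting from $x_{1,1}=0$, and on
$[n,R_1]$ starting from $x_{1,R_1}$. Two more conditions make the two values of
$x_{1,n}$ agree. With at most $k$ conditions we have solved the full system, and
by~(\ref{young})
$$|z|\lesssim\tau\big(e^{\sigma n/2}+Ye^{\sigma(R_1-n)/2}\big)\|\beta\|
\lesssim\tau\sqrt{YZ}\,\|\beta\|.$$

So $\mu_{k+1}^{-1/2}\lesssim\tau\min(Z,\sqrt{YZ})$, whether or not $Y<Z$. With
$s=\sigma/(2+\sigma)\in[0,\frac12]$,
$$\min(Z,\sqrt{YZ})\leq Z^{1-s}Y^s=(e^{R_1}Y)^s\leq(d\,e^d)^s,$$
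by~(\ref{diam}). This is the required bound.
\end{demo}

\subsection{Optimality}

In this subsection the constants, including those implicit in $O(\cdot)$ and
$\asymp$, may also depend on $j$, $k$ and $a$. The examples are Dehn fillings of
the manifolds in the next lemma. Its proof uses surgery on a null-homotopic knot,
in the manner of \cite{bw}.

\begin{lem}\label{base}
There is $\eps_1>0$ with the following property. For every $k\geq1$ and every
divisor $l$ of $k$, there is a hyperbolic 3-manifold $N$ of finite volume with
$k$ cusps and no closed geodesic shorter than $\eps_1$. The cusps are grouped in
blocks of size $l$, and the cusp tori have homology bases $(u_i,v_i)$, such that
$\xi\in H^1(\partial N;\R)$ extends to $N$ if and only if, in each block,
\begin{equation}\label{lagr}
\sum_i\xi(u_i)=0\quad\text{and}\quad\xi(v_i)\text{ does not depend on }i.
\end{equation}
\end{lem}

\begin{demo}
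Let $F$ be a torus with one hole, and let $N_0=(F\times S^1)\#(S^1\times S^2)$.
By Myers' theorem \cite{my} and Thurston's hyperbolization, every knot in a
compact orientable 3-manifold with torus boundary is homotopic to a knot whose
complement is hyperbolic of finite volume. Choose such a knot in $N_0$ that is
null-homotopic. Filling its cusp along a long slope gives a hyperbolic manifold
$N_1$ with one cusp. Let $\eps_1$ be the length of its shortest closed geodesic.

Map $\pi_1(N_0)$ onto $\Z/l\times\Z/(k/l)$, using a surjection $H_1(F)\to\Z/l$
for the first factor and the summand $S^1\times S^2$ for the second. This map
kills the fundamental groups of $\partial N_0$ and of the torus around the knot.
It therefore defines covers $N_0'$ of $N_0$ and $N$ of $N_1$, each with $k$
boundary tori. The closed geodesics of $N$ have length at least $\eps_1$.

The manifold $N_0'$ is a connected sum of copies of $S^1\times S^2$ and of $k/l$
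copies of $F_l\times S^1$, where $F_l$ is a torus with $l$ holes. Let $u_i$ be
the boundary curves of the $F_l$, and $v_i$ the circle factors.
Then~(\ref{lagr}) describes the boundary classes that extend to $N_0'$. The
manifold $N$ is obtained from $N_0'$ by surgery on null-homotopic knots. A class
on $N_0'$ vanishes on the tori around these knots, so it induces a class on $N$
with the same boundary value. The images of $H^1(N_0';\R)$ and $H^1(N;\R)$ in the
cohomology of the boundary both have dimension $k$, so they are equal.
\end{demo}

We take $\eps_0<\eps_1$. We shall replace each cusp of $N$ by a solid torus with
a metric
\begin{equation}\label{warp}
\de r^2+f_1(r)^2\de\theta^2+f_2(r)^2\de t^2,\qquad0\leq r\leq\bar r.
\end{equation}
Put $\theta^*=f_1(\bar r)\de\theta$ and $t^*=f_2(\bar r)\de t$, which are
orthonormal on the boundary. Let $w$ be the multiple of $f_1/f_2$ with
$w(\bar r)=1$, and let $A$ be the area of the boundary. For
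$\omega=y(r)t^*+z(r)\theta^*$,
\begin{equation}\label{energy}
\|\omega\|^2=A\int_0^{\bar r}\Big(y^2w+\frac{z^2}w\Big)\de r,\qquad
\|\de\omega\|^2=A\int_0^{\bar r}\Big(y'^2w+\frac{z'^2}w\Big)\de r.
\end{equation}
A \emph{test form} is a smooth 1-form on the filled manifold that has this shape
in each solid torus and is closed elsewhere. To define one, it is enough to give
functions $y,z$ in each solid torus, constant near both ends, with $z(0)=0$, and
whose boundary classes satisfy~(\ref{lagr}).

\begin{lem}\label{test}
Suppose that no nonzero class satisfying~(\ref{lagr}) vanishes on all the filling
slopes. Let $\|\cdot\|_*$ be the $L^2$ norm on the union of the solid tori.
Suppose that $\|\cdot\|_*$ is a norm on a $j$-dimensional space of test forms, and
that $\|\de\omega\|^2\leq\Lambda\|\omega\|_*^2$ on this space. Then
$\mu_j\leq\Lambda$.
\end{lem}

\begin{demo}
By the first hypothesis, every closed form on the filled manifold is exact on the
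solid tori. There a test form is coclosed and tangent to the boundary, hence
orthogonal to exact forms. So the distance from $\omega$ to the closed forms,
which is the norm of its coexact part, is at least $\|\omega\|_*$. The min-max
principle concludes.
\end{demo}

Below, $\chi$ is a fixed smooth function equal to 0 on $(-\infty,\frac12]$ and to
1 on $[\frac34,\infty)$.

\medskip
\begin{demo}[ of Theorem~\ref{th:3}, hyperbolic case]
Suppose that $j$ divides $k$, and take $N$ from Lemma~\ref{base} with $l=k/j$. We
choose slopes as in the construction of Seifert homology spheres. For large $n$,
the integers $P_i=1+i\,l!\,n$, $1\leq i\leq l$, are pairwise coprime. Let
$P=\prod P_i\asymp n^l$. By B\'ezout's identity there are integers $Q_i$ with
$$\sum_{i=1}^l\frac{Q_i}{P_i}=\frac1P,\qquad|Q_i|\leq lP_i,$$
and $Q_i$ is prime to $P_i$. In each block, fill along the slopes
$P_iu_i+Q_iv_i$. Since $\sum Q_i/P_i\neq0$, the first hypothesis of
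Lemma~\ref{test} holds.

By Thurston's Dehn filling theorem \cite[Chapter~E]{bp}, the filled manifolds are
hyperbolic for large $n$ and have bounded volume. Their thin parts are the $k$
tubes around the cores, and their thick parts converge to that of $N$ in the
bilipschitz sense. Each tube has the metric~(\ref{warp}) with $f_1=\sinh$ and
$f_2=\cosh$. Its meridian has length $2\pi\sinh\bar r\asymp n$. Therefore
$$\bar r=\log n+O(1),\qquad d=\min(k,2)\log n+O(1).$$

For each of the $j$ blocks, define a class $\xi$ that is zero on the other blocks
and satisfies
$$\xi(v_i)=1,\qquad\xi(u_i)=-\frac{Q_i}{P_i}+\frac1{lP}$$
on that block. It satisfies~(\ref{lagr}), and its value on the $i$-th slope is
$P_i/(lP)$. So on the $i$-th torus $\xi=y_it^*+z_i\theta^*$, with $z_i=O(1/P)$
and $|y_i|\asymp1$. Extend it over the tube by
$y_it^*+z_i\chi(r/\bar r)\theta^*$. As $w\asymp1$ for $r\geq1$,
formulas~(\ref{energy}) give $\|\omega\|_*^2\asymp d$ and
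$\|\de\omega\|^2=O(P^{-2}d^{-1})$. The $j$ test forms involve different tubes, so
$$\mu_j\leq\frac C{d^2n^{2k/j}}\leq\frac C{d^2}e^{-\max(k,2)d/j}.$$
This proves assertion~1.

For assertion~2 with $a=1$, take these manifolds with $l=1$. In one tube use $j$
forms $y(r/\bar r)t^*$, where the $y$ are fixed bump functions with disjoint
supports in $(\frac12,1)$. Lemma~\ref{test} gives $\mu_j\leq C/d^2$.
\end{demo}

\begin{demo}[ of Theorem~\ref{th:3}, case $a<1$]
We fill the cusps by hand, as in the Gromov--Thurston construction \cite{bh}. Fix
$a'\in(a,1)$. Take $N$ from Lemma~\ref{base} with $l=1$, so that (\ref{lagr})
reads $\xi(u_i)=0$ for all $i$, and rescale it to curvature $-a'^2$.

\emph{The solid tori.} The curvature operator of~(\ref{warp}) is diagonal. So the
sectional curvatures lie between the least and the greatest of $-f_1''/f_1$,
$-f_2''/f_2$ and $-\eta_1\eta_2$, where $\eta_i=f_i'/f_i$. Given an integer
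$p\geq0$ and a large number $\rho$, solve
$$f_i''=\kappa_if_i,\qquad f_1(0)=f_2'(0)=0,\qquad f_1'(0)=f_2(0)=1,$$
with the following coefficients. If $p=0$, take $(\kappa_1,\kappa_2)=(1,1)$ on
$[0,\rho]$. If $p\geq1$, take alternately $(a^2,1)$ and $(1,a^2)$, in this order,
on $p$ consecutive intervals of length $\rho$. In both cases continue with
$(a'^2,a'^2)$. Smooth the coefficients in a fixed way within distance 1 of the
jumps, keeping them in $[a^2,1]$.

We check that $\eta_1\eta_2\in[a^2,1]$, using $\eta_i'=\kappa_i-\eta_i^2$. Let
$p\geq1$. Before the first transition,
$\eta_1\eta_2=a\tanh r/\tanh(ar)\in[a,1]$. When that transition begins, both
$\eta_i$ lie in $[a,1]$, since $\rho$ is large, and the equation keeps them there.
Let $p=0$. Before the transition $\eta_1\eta_2=1$, and afterwards
$a\leq\eta_1\leq\coth r$ and $a\leq\eta_2\leq\tanh r$.

Where $\kappa_i$ is constant, $\eta_i$ converges exponentially fast to
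$\sqrt{\kappa_i}$. So at a fixed distance past the last jump, both $\eta_i$ are so
$C^1$-close to $a'$ that a cut-off makes them equal to $a'$ while keeping
$-1\leq K\leq-a^2$. We stop there, at $\bar r=\max(p,1)\rho+O(1)$. Near the
boundary the metric is that of a cusp of curvature $-a'^2$.

The exponential convergence has two further consequences. First,
$$\log f_1(\bar r)=\lambda_p\rho+O(1),$$
where $\lambda_0=1$ and $\lambda_p=a+1+a+\cdots$ with $p$ terms for $p\geq1$.
Second, for $r\geq1$, the function $\log w$ is bounded if $p=0$. If $p\geq1$, it
is within $O(1)$ of a continuous function with slopes
$-\sigma,\sigma,-\sigma,\ldots$ on the successive intervals of length $\rho$.

\emph{The gluing.} A cusp of $N$ has the metric $\de r^2+e^{2a'r}g_0$,
$r\leq0$, where $g_0$ is flat. Let $g_1$ range over a compact set of
translation-invariant metrics on the torus. Interpolate from $g_0$ to $g_1$ over
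an interval of large fixed length $L$ in $\{r\leq-1\}$, and cut the cusp off just
after it. The curvature is $-a'^2+O(1/L)$, so it stays in $[-1,-a^2]$. Thus the
boundary torus can be given the metric $g_1$, up to a fixed scale factor. For a
large integer $n$ we make the following choices.
\begin{itemize}
\item If $p$ is even, $(u,v)$ is orthonormal for $g_1$, and the slope is $nu+v$.
Then $t^*+\zeta\theta^*$ vanishes on $u$ for some $\zeta=O(1/n)$.
\item If $p$ is odd, $(u,v+u/n)$ is orthonormal for $g_1$, and the slope is
$u+nv$. It is orthogonal to $u$, so $\theta^*$ vanishes on $u$.
\end{itemize}
By continuity we can choose $\rho$ so that $2\pi f_1(\bar r)$ is the length of the
slope. With a suitable core length and twist, the solid torus then glues
isometrically. As $n\asymp e^{\lambda_p\rho}$, any large value of $\rho$ can be
prescribed up to $O(1)$.

Fill every cusp in this way, with parameters $(p_i,\rho_i)$. No slope is $u_i$, so
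Lemma~\ref{test} applies. The volume is bounded, because the areas of the level
tori decrease exponentially inwards. A closed geodesic shorter than $\eps$ cannot
stay in the unmodified part of $N$. It thus lies in a solid torus, and is a
multiple of the core. The lengths of the cores tend to 0, so there are exactly $k$
thin parts. Up to $O(1)$, the diameter is $\bar r$ if $k=1$, and the sum of the two
largest radii if $k\geq2$.

\emph{The test forms.} In a solid torus with $p=0$, use
$t^*+\zeta\chi(r/\bar r)\theta^*$. By~(\ref{energy}), its quotient
$\|\de\omega\|^2/\|\omega\|_*^2$ is $O(\rho^{-2}e^{-2\rho})$.

Let $p\geq1$. For $0\leq s\leq p$, let $\chi_s(r)$ be a function with bounded
derivative, equal to 1 for $|r-s\rho|\leq\rho-2$ and to 0 for
$|r-s\rho|\geq\rho-1$. Use $\chi_st^*$ when $s$ is even and $\chi_s\theta^*$ when
$s$ is odd. The relevant weight, $w$ or $1/w$, is larger by a factor
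$\asymp e^{\sigma\rho}$ near $s\rho$ (on $[1,2]$ if $s=0$) than on the support of
$\chi_s'$. So each quotient is $O(e^{-\sigma\rho})$.

Only the form with $s=p$ is nonzero on the boundary. If $p$ is odd, its class
vanishes on $u$, as required. If $p$ is even, we add to it
$\zeta\chi(r-\bar r+1)\theta^*$. This adds $O(\zeta^2)=O(e^{-2\rho})$ to the
quotient, since $\lambda_p\geq1$. We have obtained $p+1$ test forms. They are
orthogonal on the solid torus, and so are their differentials. They vanish in the
other solid tori.

\emph{The parameters.} Choose $p_1\geq\dots\geq p_k\geq0$, differing by at most 1,
with sum $j-k$. There are then $\sum(p_i+1)=j$ test forms.

If $k=1$ or $j\geq k+2$, take all $\rho_i=\rho+O(1)$ with $\rho\to\infty$. In the
first case $p_1=q$. If $k\geq2$, then $p_2\geq1$ and $p_1+p_2=q$. So
$d=q\rho+O(1)$, and Lemma~\ref{test} gives
$\mu_j\leq Ce^{-\sigma\rho}\leq Ce^{-\sigma d/q}$.

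If $k\geq2$ and $j=k+1$, then $(p_i)=(1,0,\ldots,0)$. Take $\rho_i=\rho+O(1)$ for
$i\geq2$. Put $S=\rho e^\rho$, and choose $\rho_1$ with
$e^{\sigma\rho_1/2}\asymp S$. Lemma~\ref{test} gives $\mu_{k+1}\leq CS^{-2}$. Also
$d=\rho_1+\rho+O(1)\asymp\rho$, so $d\,e^d\asymp S^{1+2/\sigma}$. Therefore
$$\mu_{k+1}\leq C(d\,e^d)^{-2\sigma/(2+\sigma)}.$$
Since $\sigma>0$ is fixed, $\sigma+1/d\asymp1$, and in both cases we have the order
of Theorem~\ref{th:2}.
\end{demo}

\end{document}
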